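\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dg}{^\circ}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}

\title{Packing eight points in the real projective plane by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How far apart can eight concurrent lines in three-dimensional space be? Mixon and Parshall (2019) showed that a configuration of Conway, Hardin and Sloane (1996) is the unique optimum. Their proof uses a computer to list contact graphs, to discard them by linear programming, and to solve for the survivor by quantifier elimination. In this paper, we prove the same theorem by hand. A rigidity argument shows that the contact graph has many edges, and estimates of longitudes then force two of its triangles to meet in a single vertex. This leaves a problem in one parameter, whose solution gives the packing, its uniqueness, and the polynomial of degree nine for its coherence.
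\end{abstract}

\maketitle

\section{Introduction}

The \emph{line packing problem} in $\mathbf{R}^3$ asks for $n$ lines through the origin whose smallest pairwise angle is as large as possible. It was solved for $n\le 6$ in \citep{fejes65}. The case $n=7$ was settled in \citep{conway96}, with uniqueness following in \citep{cohn12}. The first of these two papers also gave a numerical candidate for $n=8$.

A \emph{projective $n$-packing} is a set $\Phi$ of $n$ unit vectors in $\mathbf{R}^3$ spanning distinct lines, each vector taken up to sign. Its \emph{coherence} is the largest value of $|\ip{x}{y}|$ over distinct $x,y\in\Phi$. The coherence attains a minimum $\mu_n$, and the minimizers are called \emph{optimal}. Our purpose is to give a short proof of the following theorem of \citet{mixon19a}.

\begin{thm}\label{main}
Up to isometry, there is exactly one optimal projective $8$-packing. Its coherence $\mu_8\approx0.6475889787$ is the largest real root of
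\[
f(x):=1+5x-8x^2-80x^3-78x^4+146x^5-80x^6-584x^7+677x^8+1537x^9.
\]
\end{thm}

The same number is called the third-largest root in \citep{mixon19a} and the largest in \citep{mixon19b}; we will check that it is the only root in $[1/2,\infty)$. To get started, we need only crude bounds.

\begin{lem}\label{crude}
We have $1/2<\mu_8<0.6476$.
\end{lem}

The lower bound holds because $16$ caps of radius $30\dg$ have more total area than the sphere. The upper bound comes from an explicit packing, which we verify in Section~\ref{construction} without using the lemma.

We pass freely between $\Phi$ and the antipodal set $X=\Phi\cup-\Phi\subseteq S^2$. Two points of $X$ \emph{touch} if their geodesic distance is the minimum distance of $X$. Joining such pairs by geodesic edges gives the \emph{contact graph} $G(X)$, and identifying antipodes gives the \emph{projective contact graph} $G(\Phi)$.

Contact graphs come from the Tammes problem, which is the same packing problem without the antipodal constraint. There they were analyzed by hand in \citep{schutte51,danzer86} and by computer in \citep{musin12,musin15}. The proof in \citep{mixon19a}, which is the only earlier proof of Theorem~\ref{main} that we know of, follows the latter approach. It generates $547$ graphs with $2540$ embeddings, tests $217$ of the embeddings by iterated linear programming, and separates the last four by means of equilibrium stresses. The exact value and the uniqueness then come from a cylindrical algebraic decomposition in \citep{mixon19b}.

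We retain irreducible contact graphs and stresses from these works, but we use none of their computations. Section~\ref{edges} bounds the number of edges from below. Its one substantial input is a general theorem about convex polytopes from \citep{lovasz01,izmestiev10}. Section~\ref{geometry} places a vertex at the north pole and determines how the other points can be distributed in longitude. In Section~\ref{graphs}, a degree count combines these results to produce a \emph{bowtie}, that is, two triangles with exactly one common vertex. Section~\ref{optimal} solves the packing problem in the presence of a bowtie, and Section~\ref{future} raises two questions. The numerical inequalities along the way are single evaluations of elementary functions, for which a pocket calculator suffices.

\section{Counting Contact Graph Edges}\label{edges}

In this section, we show that an optimal packing has too many contacts to flex. Until Section~\ref{optimal}, let $X=\Phi\cup-\Phi$ come from an optimal projective $8$-packing. Put $\mu=\mu_8$ and
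\begin{equation}\label{notation}
\psi:=\arccos\mu,\qquad \alpha:=\arccos\frac{\mu}{1+\mu},\qquad k:=\cot\psi,\qquad L:=180\dg-\alpha.
\end{equation}
Lemma~\ref{crude} gives
\[
49.6\dg<\psi<60\dg,\qquad 66.8\dg<\alpha<70.6\dg,\qquad k<0.85,\qquad L<113.2\dg,\qquad 180\dg-2\alpha<46.4\dg.
\]
By the law of cosines, two edges at a vertex make an angle of at least $\alpha$, with equality exactly when they lie in a triangle. By the triangle inequality, edges do not cross. Since $3\psi<180\dg$, every triangle of $G(\Phi)$ lifts to two triangles of $G(X)$. Since also $4\psi>180\dg$, every straight path in $G(X)$ is shorter than $180\dg$; otherwise the antipode of its first vertex would lie inside an edge.

The \emph{angles} of a graph are those between consecutive edges at a vertex, where a lone edge makes an angle of $360\dg$. The next two lemmas are standard in the Tammes literature \citep{schutte51}.

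\begin{lem}\label{faces}
Let $S$ be a nonempty subgraph of $G(X)$ with no isolated vertices and no angle above $180\dg$. Then each face of $S$ is a convex polygon that lies in an open hemisphere and has at most seven edges. A face with a point of $X$ in its interior has at least six edges.
\end{lem}

\begin{proof}
Each face is connected and locally convex, and hence convex. It is not a lune or a hemisphere, since straight paths are shorter than $180\dg$. Its perimeter is at most $360\dg<8\psi$. Now let $p\in X$ be interior to a face. The distances $r,r'$ from $p$ to the ends of an edge of that face lie in $[\psi,180\dg-\psi]$, so
\[
(1+\mu)\cos r\cos r'+\mu\sin r\sin r'=\cos r\cos r'+\mu\cos(r-r')\le\mu(1+\mu).
\]
By the law of cosines, this says that the edge subtends an angle of at most $\alpha$ at $p$. Finally, $5\alpha<360\dg$.
\end{proof}

Call $X$ \emph{irreducible} if all angles of $G(X)$ are less than $180\dg$. In this case, every non-isolated vertex has degree at least $3$, and a vertex of degree $3$ lies in at most one triangle, since $2\alpha<180\dg$.

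\begin{lem}\label{irreducible}
If some optimal packing is not irreducible, then some irreducible optimal packing has an isolated vertex.
\end{lem}

\begin{proof}
If $x$ has an angle of at least $180\dg$, choose a unit vector $e\perp x$ with $\ip{e}{y}\le0$ for every neighbor $y$. Replacing $\pm x$ by $\pm(x\cos t+e\sin t)$ for small $t>0$ isolates these two points and creates no edge. Repeat until no such angle remains.
\end{proof}

A \emph{stress} is a nonzero, antipodally symmetric assignment of weights $\omega_{xy}\ge0$ to the edges of $G(X)$ such that $\sum_y\omega_{xy}\,y$ is a multiple of $x$ for every $x$. Its \emph{support} is the graph formed by the edges of positive weight. Lemma~\ref{faces} applies to every support.

In Euclidean space, following an infinitesimal flex never shortens an edge, so jammed packings are infinitesimally rigid \citep{donev04}. On a sphere, the second-order term can have the wrong sign; see \citep[\S2]{cohn11}. We will see that antipodal symmetry restores the right sign after averaging against any stress. The reason is the following result from \citep{lovasz01}, in the form given in \citep[Theorem~2.4]{izmestiev10}, where it is derived from Minkowski's second inequality. Write
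\[
Q_\ell(s,t):=\frac{(s^2+t^2)\cos\ell-2st}{\sin\ell}.
\]

\begin{thm}\label{signature}
Let $V$ be the set of outer unit facet normals of a convex $3$-polytope. When the facets of $x,y\in V$ share an edge, let $\omega_{xy}$ be its length and let $\ell_{xy}$ be the angle between $x$ and $y$. Then the quadratic form
\[
\varphi\mapsto\sum_{xy}\omega_{xy}\,Q_{\ell_{xy}}(\varphi(x),\varphi(y))
\]
on $\mathbf{R}^V$ has exactly one negative eigenvalue, counted with multiplicity. Its kernel consists of the restrictions of linear functions.
\end{thm}

\begin{lem}\label{stress}
Let $\omega$ be a stress with support $S$, and let $\varphi$ be a real function on the vertices of $S$ with $\varphi(-x)=-\varphi(x)$. Then $\sum_{xy}\omega_{xy}\,Q_\psi(\varphi(x),\varphi(y))\ge0$, with equality only if $\varphi$ is the restriction of a linear function.
\end{lem}

\begin{proof}
At a vertex of degree $2$ in $S$, the edges are opposite and have equal weights. Thus $S$ consists of straight arcs of constant weight that join the set $V$ of vertices of degree at least $3$.

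Following \citet{maxwell64}, assign vectors $p_F$ to the faces of $S$ so that $p_F-p_{F'}=\omega_{xy}(x\times y)/\sin\psi$ whenever $xy$ separates $F$ from $F'$ and $x\times y$ points to the side of $F$. This is possible because these differences sum to zero around each vertex. The function that equals $\ip{p_F}{\cdot\,}$ on the cone over $F$ is continuous, and it has a strictly convex fold along each arc. It is therefore the support function of a convex polytope whose facet normals are $V$ and whose edges correspond to the arcs, with the weights as lengths.

Consider the form of Theorem~\ref{signature} for this polytope. Replacing a function by its absolute value does not increase the form, so the negative eigenvalue has a nonnegative eigenvector. That eigenvalue is simple and the form is antipodally symmetric, so the eigenvector is even. Hence it is orthogonal to $\varphi|_V$. It follows that the form is nonnegative at $\varphi|_V$, and zero only if $\varphi|_V$ is linear.

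It remains to restore the vertices of degree $2$. Observe that $Q_\ell(s,t)=\int_0^\ell(u'^2-u^2)$, where $u''=-u$, $u(0)=s$ and $u(\ell)=t$. For $\ell<180\dg$, Wirtinger's inequality shows that this $u$ is the unique minimizer of the integral with these boundary values. So along an arc of length $\ell$, the sum of the terms $Q_\psi$ is at least the single term $Q_\ell$, with equality only if $\varphi$ agrees with a linear function on the arc.
\end{proof}

\subsection{Ruling Out Flexes}

\begin{lem}\label{count}
If $X$ is irreducible and $G(\Phi)$ has $m$ non-isolated vertices, then $G(\Phi)$ has at least $2m-2$ edges.
\end{lem}

\begin{proof}
A \emph{motion} assigns a vector $v_x\perp x$ to each non-isolated $x\in X$, with $v_{-x}=-v_x$. The motions form a space of dimension $2m$. Define functions on the edges of $G(\Phi)$ by
\[
(Rv)_{xy}:=\ip{v_x}{y}+\ip{x}{v_y},\qquad q(v)_{xy}:=\tfrac{\mu}{2}\big(|v_x|^2+|v_y|^2\big)-\ip{v_x}{v_y}.
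\]
Suppose $Rv=0$, and let $w$ be any motion. Moving each $x$ to the unit vector along $x+tv_x+t^2w_x$ changes the inner products on the edges to $\mu+t^2(Rw-q(v))+O(t^3)$. Since $X$ is optimal, no $w$ satisfies $Rw<q(v)$ on every edge. Separating the range of $R$ from this open orthant by a hyperplane, we obtain nonzero weights $\omega\ge0$ that are orthogonal to the range of $R$ and satisfy $\sum\omega_{xy}q(v)_{xy}\le0$. The orthogonality says that $\omega$ is a stress. Let $S$ be its support.

Lemma~\ref{stress}, applied to the three coordinates of $v$, gives a matrix $A$ with $v_x=Ax$ on $S$. Since $v_x\perp x$ and $Rv=0$, the quadratic form $\ip{Ap}{p}$ vanishes on the plane spanned by any edge of $S$. There are at least three such planes, so $A$ is skew-symmetric. Then $v'_x:=v_x-Ax$ is a motion that vanishes on $S$ and satisfies $Rv'=0$.

Suppose a non-isolated vertex $x$ lies outside $S$. By Lemma~\ref{faces}, $S$ contains at least six of the eight antipodal pairs, so at most one neighbor of $x$ lies outside $S$. By irreducibility, $x$ and its neighbors in $S$ span $\mathbf{R}^3$. All of them are orthogonal to $v'_x$, so $v'_x=0$.

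Thus every element of $\ker R$ comes from a skew-symmetric matrix, and $R$ has rank at least $2m-3$. Taking $v=0$ above shows that a stress exists, so $R$ is not surjective.
\end{proof}

\section{Geometric Constraints}\label{geometry}

We now look at the packing from one of its points. Put $x\in X$ at the north pole, and use longitude $\lambda$ and latitude $z$. Every point of $X\setminus\{\pm x\}$ has $|z|\le90\dg-\psi<40.4\dg$. The spherical metric is at most the flat metric in these coordinates, so two such points whose longitudes differ by $\delta$ and whose latitudes differ by $h$ satisfy
\begin{equation}\label{flat}
\delta^2+h^2>(49.6\dg)^2.
\end{equation}

Call the neighbors of $x$ \emph{upper points} and their antipodes \emph{lower points}. Define
\begin{equation}\label{ab}
a(z):=\arccos\min\{1,\ k\tan(45\dg-z/2)\},\qquad b(z):=a(-z).
\end{equation}
By the law of cosines, a point at latitude $z$ is at distance at least $\psi$ from an upper point exactly when their longitudes differ by at least $a(z)$. If they touch, then the difference is $a(z)$ and $\cos a(z)=k\tan(45\dg-z/2)$. The function $b$ plays the same role for lower points. We also write $a(p)$ and $b(p)$ for the values at the latitude of $p$.

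The function $a$ is nondecreasing, with $a(90\dg-\psi)=\alpha$. Where positive, it is strictly increasing and strictly concave, since in radians
\[
a'=\frac{\cot a}{\cos z},\qquad a''=\frac{\cot a}{\cos^2z}\Big(\sin z-\frac1{\sin^2a}\Big).
\]
Substituting $0.85$ for $k$ gives the following strict lower bounds:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
z&-6.6\dg&0\dg&13.6\dg&22\dg&27\dg&40.4\dg\\\hline
a(z)>&17.4\dg&31.7\dg&48\dg&55\dg&58.6\dg&66.8\dg
\end{array}
\end{equation}

\begin{lem}\label{dichotomy}
If $a+b<46.4\dg$, then $\min\{a,b\}<3\dg$. If $\min\{a,b\}<3\dg$, then $\max\{a,b\}>43.6\dg$.
\end{lem}

\begin{proof}
By \eqref{ab}, $\cos a\cos b\le k^2<0.7225$. If the first claim failed, then $2\cos a\cos b>\cos46.4\dg+\cos40.4\dg>1.45$. If the second failed, then $\cos a\cos b>\cos3\dg\cos43.6\dg>0.723$.
\end{proof}

\begin{lem}\label{degree}
Every vertex has degree at most $4$.
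\end{lem}

\begin{proof}
Since $6\alpha>360\dg$, we need only exclude $\deg x=5$. In that case, any two consecutive angles at $x$ have a sum between $2\alpha$ and $360\dg-3\alpha<180\dg$. Hence upper and lower points alternate in longitude, with gaps of at most $180\dg-2\alpha<46.4\dg$. Represent the two remaining lines by points with $z\ge0$. Each lies in a gap, so it has $a+b<46.4\dg$, and therefore $a>43.6\dg$. Each thus lies in an angle at $x$ that exceeds $87.2\dg$. There is only one such angle, because $2\cdot87.2\dg+3\alpha>360\dg$, and it is at most $360\dg-4\alpha<92.8\dg$. So the two points have $\delta<5.6\dg$ and $h<40.4\dg$, contrary to \eqref{flat}.
\end{proof}

\subsection{Cells Around a Vertex of Degree Four}

Suppose $\deg x=4$. List the longitudes of the upper points as an increasing sequence with $\lambda_{i+4}=\lambda_i+360\dg$. The lower points have longitudes $\lambda_i':=\lambda_{i+2}-180\dg$. Consecutive $\lambda_i$ differ by at least $\alpha$, so
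\begin{equation}\label{widths}
|\lambda_i-\lambda_i'|<46.4\dg,\qquad \lambda'_{i+1}-\lambda_i\le L,\qquad \lambda_{i+1}-\lambda'_i\le L.
\end{equation}
The $i$th \emph{cell} is the lune $\frac12(\lambda_i+\lambda_i')\le\lambda<\frac12(\lambda_{i+1}+\lambda_{i+1}')$. Its four \emph{corners} are the upper and lower points with indices $i$ and $i+1$. Call a point of $X$ \emph{free} if it is not $\pm x$, an upper point, or a lower point. The antipodal map takes cell $i$ to cell $i+2$, so two consecutive cells contain exactly three free points in total, one from each remaining line.

A free point $p$ at longitude $\lambda$ in cell $i$ has \emph{upper clearances} $\lambda-\lambda_i$ and $\lambda_{i+1}-\lambda$, and \emph{lower clearances} $\lambda-\lambda_i'$ and $\lambda'_{i+1}-\lambda$. In absolute value, these are at least $a(p)$ and $b(p)$, respectively. A clearance may be slightly negative. To allow for this, put $\ta:=a$ if $a\ge3\dg$ and $\ta:=-3\dg$ otherwise, and define $\tb$ likewise. Lemma~\ref{dichotomy} gives
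\begin{equation}\label{sum}
\ta(p)+\tb(p)>40.6\dg.
\end{equation}

\begin{lem}\label{clearance}
Let $p$ and $q$ be free points in the same cell, with longitudes differing by $\delta\ge0$.
\begin{enumerate}
\item[(i)] The upper clearances of $p$ are at least $\ta(p)$, and the lower ones are at least $\tb(p)$. A clearance from a corner of index $j$ can be negative only if $|\lambda_j-\lambda_j'|>43.6\dg$.
\item[(ii)] Every upper or lower point that touches $p$ is a corner of its cell.
\item[(iii)] We have $\ta(p)+\tb(q)+\delta\le L$.
\end{enumerate}
\end{lem}

\begin{proof}
The two clearances $e,e'$ from the corners of index $j$ satisfy $e+e'\ge0$. If $e'<0$, then $e+|e'|=|\lambda_j-\lambda'_j|<46.4\dg$. By Lemma~\ref{dichotomy}, the larger of $e$ and $|e'|$, which is $e$, exceeds $43.6\dg$. Hence $|e'|<3\dg$, and (i) follows. In particular, $p$ lies either between the two upper corners in longitude or within $3\dg$ of one of them. The upper points nearest to $p$ are therefore corners, and similarly for lower points, which gives (ii). For (iii), add the left clearance of the left point, the difference $\delta$, and the right clearance of the right point, using an upper clearance for $p$ and a lower one for $q$. The total is at most $L$ by \eqref{widths}.
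\end{proof}

The next two lemmas limit how crowded a cell can be.

\begin{lem}\label{alone}
A free point that touches three corners is the only free point in its cell.
\end{lem}

\begin{proof}
By symmetry, suppose that $u$ touches both upper corners and one lower corner, and put $A=a(u)$ and $B=b(u)$. Both upper clearances of $u$ equal $A$, so $A\ge\alpha/2>33.4\dg$. If $p$ is another free point in the cell, at longitude difference $\delta\ge0$ from $u$, then Lemma~\ref{clearance} gives
\[
\ta(p)+\delta\le A,\qquad \tb(p)\le B+\delta,\qquad A+\tb(p)+\delta\le L.
\]
By the first inequality, $p$ is no higher than $u$. The first and third, with \eqref{sum}, give $\delta<36.3\dg$. The second and third give $2\tb(p)<B+80\dg$.

Write $b=b(p)$. We claim that $\cos B/\cos b\le1.8$. This is clear if $b\le40\dg$. Otherwise $40\dg<b\le\alpha<80\dg$, and since $(\sin t)/t$ is decreasing,
\[
\frac{\cos B}{\cos b}\le\frac{\sin(170\dg-2b)}{\sin(90\dg-b)}\le\frac{170\dg-2b}{90\dg-b}\le1.8.
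\]
Below the latitude of $u$, the derivative of $\ln\cos b(z)$ is $1/\cos z\ge1$. So the latitudes of $u$ and $p$ differ by at most $\ln1.8$ radians, which is less than $33.7\dg$. As $36.3^2+33.7^2<49.6^2$, this contradicts \eqref{flat}.
\end{proof}

\begin{lem}\label{three}
Every cell contains one or two free points.
\end{lem}

\begin{proof}
It suffices to rule out three free points $p,r,q$ in one cell. List them from highest to lowest, let $h$ be the latitude difference of $p$ and $q$, and omit degree signs. By \eqref{sum} and Lemma~\ref{clearance}(iii), applied with the higher point first, the longitude differences $\delta_{pq},\delta_{pr},\delta_{rq}$ are less than $72.6$. One of them is then less than $36.3$, so $h>33.8$ by \eqref{flat}.

Put $D=a(p)+b(q)$. This is a sum of two values of $a$ whose arguments add up to $h$ and lie in $[h-40.4,\,40.4]$. Both values exceed $3$, so $D+\delta_{pq}\le L$. By concavity, $D\ge a(40.4)+a(h-40.4)$. The right side is increasing and concave in $h$, and by \eqref{table} it exceeds $84.2$ at $h=33.8$ and $114.8$ at $h=54$. Hence
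\[
h<54,\qquad D>33.5+1.5h,\qquad \delta_{pq}<79.7-1.5h.
\]
The convex function $(79.7-1.5h)^2+h^2$ is less than $49.6^2$ at $h=33.8$ and at $h=49$, so \eqref{flat} forces $h>49$.

Lemma~\ref{clearance}(iii) and \eqref{sum} also give $\delta_{pr}+\delta_{rq}<2L-D-40.6$. Each of the three longitude differences is at most half of their sum, and so it is less than
\[
\tfrac12(3L-2D-40.6)<116-1.5h.
\]
The latitude of $r$ is within $h/2$ of that of $p$ or $q$. But the convex function $(116-1.5h)^2+(h/2)^2$ is less than $49.6^2$ at $h=49$ and at $h=54$, contrary to \eqref{flat}.
\end{proof}

We need a sharp estimate for just one shape of cell, an isosceles trapezoid. For $0\le g\le4\dg$, let
\[
K_g:=\big\{(\lambda,z):\ |\lambda|+a(z)\le\tfrac12(L+g),\quad |\lambda|+b(z)\le\tfrac12(L-g)\big\}.
\]
Let $z_g\ge0$ solve $a(z_g)-b(z_g)=g$. The first constraint is the stronger one above $z_g$, and the second is the stronger one below. So if $K_g$ has more than one point, then it is a curved kite, bounded by arcs of four circles of radius $\psi$ and lying outside those circles. It has a top vertex, a bottom vertex, and two \emph{side vertices} at latitude $z_g$. Let $W(g)$ be the distance between the side vertices.

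\begin{lem}\label{kite}
Suppose $K_g$ contains two points at distance at least $\psi$. Then $W(g)\ge\psi$, and in case of equality the two points are the side vertices. Moreover, $W$ is strictly increasing on $[g,4\dg]$.
\end{lem}

\begin{proof}
By \eqref{table}, points of $K_g$ have $|z|<27\dg$ and $|\lambda|<58.6\dg-31.7\dg<27\dg$. If two of them differed in latitude by $49\dg$ or more, then concavity would give $L\ge a(27\dg)+a(22\dg)>113.6\dg$. So the top and bottom vertices are less than $49\dg$ apart, and $K_g$ has diameter less than $90\dg$. Also $z_g<4\dg$, because $a'>\cot58.6\dg>0.6$ on $[-z_g,z_g]$. As $27^2+31^2<49.6^2$, each side vertex is at distance less than $\psi$ from the top and bottom vertices.

Let $p,q$ realize the diameter. If $p$ is not a vertex, then $K_g$ contains a geodesic segment $p(t)$ with $p$ in its interior. The function $\ip{p(t)}{q}$ is positive and equals minus its second derivative, so it has no local minimum, a contradiction. Hence the diameter is realized only by pairs of vertices, which proves the first two claims.

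For the last claim, let $\sigma$ be the mean of $a(z_g)$ and $b(z_g)$. At $z_g$, \eqref{ab} gives $\cos a\cos b=k^2$ and $\cos a+\cos b=2k/\cos z_g$. Therefore $\cos^2\sigma=k^2+\sin^2(g/2)$ and
\[
\sin\frac{W(g)}2=\cos z_g\,\sin\Big(\frac L2-\sigma\Big)=k\,\frac{\cos(\alpha/2)-\sin(\alpha/2)\tan\sigma}{\cos(g/2)}.
\]
As $g$ increases, $\sigma$ decreases, and so the right side increases.
\end{proof}

\section{Eliminating Graphs Without a Bowtie}\label{graphs}

At this point, we can turn the geometry into a statement about graphs.

\begin{lem}\label{triples}
Let $x$ have degree $4$ in $G(\Phi)$. Among the three other vertices not adjacent to $x$, none is adjacent to all four neighbors of $x$, and at most one is adjacent to three of them.
\end{lem}

\begin{proof}
Represent these vertices by the free points in two consecutive cells. If two of them each touched three corners, then Lemma~\ref{alone} would leave no cell for the third.

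Suppose $u$ touches all four corners of its cell, and place $u$ at longitude $0$. The upper corners have longitudes $\pm A$ and the lower corners have longitudes $\pm B$, where $A=a(u)$ and $B=b(u)$ lie in $[\alpha/2,\alpha]$. By Lemma~\ref{alone}, the next cell contains two free points. Its upper corners are at $A$ and $180\dg-B$, and its lower corners are at $B$ and $180\dg-A$. Since $|A-B|<43.6\dg$, no clearance is negative. So both points lie in a copy of $K_0$ centered at longitude $90\dg$. Now $k^2=\cos A\cos B\le\cos^2(\alpha/2)$ gives $a(0)\ge\alpha/2$. Hence $W(0)=L-2a(0)\le180\dg-2\alpha<\psi$, contrary to Lemma~\ref{kite}.
\end{proof}

\begin{lem}\label{bowtie}
If $X$ is irreducible, then $G(\Phi)$ contains a bowtie.
\end{lem}

\begin{proof}
Suppose not, and discard the isolated vertices. By Lemmas~\ref{count} and~\ref{degree}, the remaining $m$ vertices have degree $3$ or $4$, and at most four have degree $3$. Some vertex has degree $4$, since otherwise the graph is $K_4$ and has a vertex of degree $3$ in several triangles.

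For a vertex $x$ of degree $4$, let $t(x)$ count the triangles at $x$, and let $n(x)$ count its neighbors of degree $4$. Only consecutive neighbors of $x$ can be adjacent. As there is no bowtie, $t(x)\le2$. If $t(x)=2$, then the two triangles share an edge, whose other end must have degree $4$, so $n(x)\ge1$. Summing the degrees of the neighbors of $x$ and applying Lemma~\ref{triples} gives $12+n(x)\le4+2t(x)+2(m-5)+1$, that is,
\begin{equation}\label{key}
n(x)\le2t(x)+2m-17.
\end{equation}

If $m\le7$, then \eqref{key} forces $t(x)=2$, $m=7$ and $n(x)=1$ for every such $x$. The vertices of degree $4$ then come in pairs. The number of vertices of degree $3$ is also even, contradicting $m=7$.

So $m=8$. By \eqref{key}, every vertex of degree $4$ lies in a triangle, and $t(x)=1$ implies $n(x)\le1$. The triangles form vertex-disjoint blocks, each of which is a single triangle or a \emph{diamond} of two triangles on a common edge. No block has three vertices of degree $4$, since one of them would have $t=1$ and $n\ge2$. There are at least four vertices of degree $4$ and at most two blocks. So there are exactly two blocks, each with two vertices of degree $4$. If one block were a single triangle, then these two vertices would each have three neighbors of degree $3$, with only one in common. That would make five vertices of degree $3$, which is too many.

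Thus $G(\Phi)$ consists of two diamonds joined by a perfect matching. By Euler's formula, $G(X)$ has $28-16+2=14$ faces. Eight of them are the triangles, and the other six have $56-24=32$ edges in total. The boundary of each of these six alternates between matching edges and diamond edges, and it visits the two diamonds in turn, so its length is a multiple of $4$. One of them therefore has length at least $8$, contrary to Lemma~\ref{faces}.
\end{proof}

\section{Optimality and Uniqueness}\label{optimal}

It remains to optimize over packings with a bowtie. We begin with the calculation that produces $f$. For $x\ge1/2$, the derivative of $x^{-5}f(x)$ is
\[
(6148x^3-1168x)+(2031x^2-80)+78x^{-2}+24x^{-4}+(160x^{-3}-20x^{-5}-5x^{-6}),
\]
and each of these five terms is positive. Since $f(0.6475)<0<f(0.6476)$, the polynomial $f$ has a single root $\mu_*$ in $[1/2,\infty)$. It lies between these two numbers, and $f<0$ on $[1/2,\mu_*)$.

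For the moment, let $\mu$ be any number in $(1/2,0.6476)$, and keep the definitions \eqref{notation} and \eqref{ab}. Then $k^2=\mu^2/(1-\mu^2)$ and $\cos^2(\alpha/2)=(1+2\mu)/(2+2\mu)$, so $a(0)\le\alpha/2$ if and only if
\begin{equation}\label{range}
4\mu^2-\mu-1\ge0.
\end{equation}
This holds for $\mu=\mu_*$. Assuming \eqref{range}, define $\zeta\ge0$, $\beta$ and $\gamma\ge0$ by
\[
a(\zeta)=\alpha/2,\qquad \beta:=b(\zeta),\qquad \gamma:=\alpha/2-\beta.
\]
From \eqref{ab},
\begin{equation}\label{zeta}
\sin\zeta=\frac{4\mu^2-\mu-1}{1+\mu},\qquad \cos\beta=\frac{k^2}{\cos(\alpha/2)}.
\end{equation}
Since \eqref{range} implies $\mu>0.64$, we have $\alpha<67.1\dg$, $\beta>29.8\dg$, $\gamma<4\dg$ and $\zeta<2\dg$. The side vertices of $K_\gamma$ lie at latitude $\zeta$, and their longitudes differ by $180\dg-3\alpha/2-\beta$.

\begin{lem}\label{sign}
Under \eqref{range}, the numbers $W(\gamma)-\psi$ and $f(\mu)$ have the same sign.
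\end{lem}

\begin{proof}
Put $N=1+\mu-3\mu^2-\mu^3$ and $r=\sqrt{N/(2+4\mu)}$. (Up to sign, $r$ and $\sin\zeta$ appear as Gram matrix entries in \citealp{mixon19b}.) By \eqref{zeta} and the triple angle formulas,
\[
\cos^2\zeta=\frac{8\mu^2(1-\mu)(1+2\mu)}{(1+\mu)^2},\qquad
\cos\frac{3\alpha}2\cos\beta=\frac{-\mu^2}{(1+\mu)^2},\qquad
\sin\frac{3\alpha}2\sin\beta=\frac{(1+3\mu)r}{(1-\mu)(1+\mu)^2}.
\]
Substituting into $1-\cos W(\gamma)=\cos^2\zeta\,\big(1+\cos(3\alpha/2+\beta)\big)$ gives $(1+\mu)^4(\mu-\cos W(\gamma))=P_1-P_2$, where
\begin{align*}
P_1&=(1-\mu)\big(8\mu^2(1+2\mu)^2-(1+\mu)^4\big)=-1-3\mu+6\mu^2+26\mu^3+3\mu^4-31\mu^5,\\
P_2&=8\mu^2(1+2\mu)(1+3\mu)\,r.
\end{align*}
Both are positive, and expanding shows that
\[
P_1^2-P_2^2=P_1^2-32\mu^4(1+2\mu)(1+3\mu)^2N=(1+\mu)f(\mu).\qedhere
\]
\end{proof}

\subsection{Constructing the Packing}\label{construction}

Take $\mu=\mu_*$. Let $\Phi_*$ consist of the north pole and the following seven points:
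\[
\begin{array}{ll}
\text{latitude }90\dg-\psi,&\text{longitudes }-\alpha/2,\ \ \alpha/2,\ \ 180\dg-\beta,\ \ 180\dg+\alpha-\beta;\\[2pt]
\text{latitude }\zeta,&\text{longitudes }0,\ \ \alpha,\ \ 180\dg-\alpha/2-\beta.
\end{array}
\]
We check that $\Phi_*\cup-\Phi_*$ has minimum distance $\psi$. The upper points are at least $\alpha$ apart in longitude, and they are at distance at least $180\dg-2\psi>\psi$ from the lower points. The lower points have longitudes $-\beta$, $\alpha-\beta$ and $180\dg\pm\alpha/2$. So in longitude, each point of the second row is exactly $a(\zeta)=\alpha/2$ from the nearest upper point and $b(\zeta)=\beta$ from the nearest lower point. The last two points are at distance $W(\gamma)=\psi$ by Lemma~\ref{sign}, as are their antipodes. Every other pair of free points differs in longitude by at least $\alpha/2+\beta>60\dg$, and so has inner product less than $\sin^2 2\dg+1/2<\mu_*$.

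Thus $\Phi_*$ has coherence $\mu_*$ and no isolated vertex. In particular, $\mu_8\le\mu_*<0.6476$, which finishes the proof of Lemma~\ref{crude}.

\subsection{Identifying the Optimum}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\mu=\mu_8$ again. Let $X$ be any irreducible optimal packing; one exists by Lemma~\ref{irreducible}. By Lemma~\ref{bowtie}, we may place the center of a bowtie at the north pole, so that two opposite angles there equal $\alpha$. After a rotation and possibly a reflection, the upper points have longitudes
\[
\lambda_1=-\alpha/2,\qquad\lambda_2=\alpha/2,\qquad\lambda_3=180\dg-\alpha/2+g,\qquad\lambda_4=180\dg+\alpha/2+g
\]
for some $g\ge0$. The lower corners of cell $1$ then have longitudes $g\pm\alpha/2$.

By Lemma~\ref{three}, cell $1$ contains a free point $u=(\lambda,z)$. Its two upper clearances sum to $\alpha$, as do its two lower clearances, so $a(u),b(u)\le\alpha/2$. Hence \eqref{range} holds, $|z|\le\zeta$, and $a(u),b(u)\ge\beta>3\dg$. The upper right and lower left clearances sum to $\alpha-g$. Since $a+b$ is even and strictly concave on $[-\zeta,\zeta]$, we obtain
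\begin{equation}\label{last}
\alpha-g\ge a(u)+b(u)\ge a(\zeta)+b(\zeta)=\alpha-\gamma.
\end{equation}
Thus $g\le\gamma$. Moreover, $|\lambda|\le\alpha/2-a(u)\le\gamma<4\dg$ and $|z|<2\dg$. These bounds hold for every free point of cell $1$, so $u$ is the only one.

Cell $2$ therefore contains two free points. Its upper corners are $L+g$ apart in longitude, its lower corners are $L-g$ apart, and both pairs are centered at $90\dg+g/2$. No clearance is negative, as $g<43.6\dg$. So the two points lie in a copy of $K_g$, and Lemma~\ref{kite} gives
\[
\psi\le W(g)\le W(\gamma).
\]
By Lemma~\ref{sign}, $f(\mu_8)\ge0$. Since $1/2<\mu_8\le\mu_*$, we conclude that $\mu_8=\mu_*$.

It follows that $W(\gamma)=\psi$. By Lemma~\ref{kite}, $g=\gamma$ and the free points of cell $2$ are the side vertices of the kite. Equality in \eqref{last} gives $|z|=\zeta$. The half-turn $(\lambda,z)\mapsto(g-\lambda,-z)$ exchanges the poles and exchanges the upper and lower points, so we could have assumed from the start that $z\ge0$. Then $a(u)=\alpha/2$ and $u=(0,\zeta)$, so $X=\Phi_*\cup-\Phi_*$.

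Every irreducible optimal packing is therefore isometric to $\Phi_*$. Since $\Phi_*$ has no isolated vertex, Lemma~\ref{irreducible} shows that every optimal packing is irreducible.
\end{proof}

\section{Future Work}\label{future}

The proof of Lemma~\ref{stress} uses only that the faces of the support are convex polygons in open hemispheres. It may therefore reduce the list of contact graphs to be examined for larger $n$. By contrast, Section~\ref{geometry} relies on there being only three free lines. For $n=9$, where \citet{conway96} found two putatively optimal packings, is there again a small subgraph that every optimal packing must contain? It would also be interesting to know whether some version of Lemma~\ref{stress} holds for lines in $\mathbf{R}^4$, where the construction of a polytope from a stress is no longer available.

\end{document}
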